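\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\Pol{\mathcal{P}}
\def\Prob{\mathbb{P}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\HolSec}{HolSec}
\DeclareMathOperator{\HolBisec}{HolBisec}

\title{Negatively curved complete intersections\\ via the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Mohsen's theorem on the existence of negatively curved complete intersections in complex projective manifolds, in all its dimension ranges and for all large degrees. The Donaldson--Auroux construction is replaced by one application of the Lov\'asz local lemma to a random sum of explicit sections.
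\end{abstract}

Mohsen \cite{Mo} discovered that Donaldson's asymptotic transversality \cite{Do96} produces negatively curved submanifolds in projective manifolds. The purpose of this article is to prove his theorem without Donaldson's iterative construction and without the quantitative Sard theorem on which that construction depends.

Throughout, $X$ is a complex projective manifold of dimension $n$, the line bundle $L\to X$ is ample, and $1\leq d\leq n-1$. By a {\it complete intersection} of dimension $d$ with equations of degree $k$, we mean the zero set of a holomorphic section of $\C^{n-d}\otimes L^k$ which is transverse to $0$. Such a zero set is non-empty because $L$ is ample. Curvatures are those of the induced Riemannian metric, evaluated on unit vectors.

\begin{thm}[Mohsen]\label{main}
There is a sequence $(Y_k)_{k\gg1}$ of complete intersections of dimension $d$ in $X$, where $Y_k$ has equations of degree $k$, with the following property. Given any Hermitian metric $\mu$ on $X$, one can find $c>0$ such that, for all large $k$:
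\begin{enumerate}[label=(\alph*)]
\item if $d=1$ and $n\geq3$, the Gauss curvature of $Y_k$ is at most $-ck$;
\item if $d\leq n-2$, the Ricci curvature of $Y_k$ is at most $-ck$;
\item if $n\geq3$, the scalar curvature of $Y_k$ is at most $-ck$;
\item if $n\geq3d$, the holomorphic sectional curvature of $Y_k$ is at most $-ck$;
\item if $n\geq4d-1$, the holomorphic bisectional curvature of $Y_k$ is at most $-ck$.
\end{enumerate}
\end{thm}

Remark. This is Theorem 1 of \cite{Mo} in the stronger form, also proved there, in which $Y_k$ does not depend on $\mu$. The rate $-ck$ is implicit in Mohsen's argument. The metric $\mu$ need not be K\"ahler and $L$ need not be very ample.

\medskip

Taking $X=\C P^{4d-1}$ in (e) and applying the Lefschetz hyperplane theorem gives the best known consequence.

\begin{cor}[Mohsen]
In each dimension $d\geq2$, some simply connected projective manifold carries a K\"ahler metric of negative holomorphic bisectional curvature.
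\end{cor}

We keep the geometric outline of \cite{Mo}. At scale $1/\sqrt k$ the metric is almost flat, so the Gauss equation gives negative curvature as long as the $2$-jets of the equations stay away from a set of codimension greater than $n$. This reduction and the dimension counts are Mohsen's. The idea of building the equations from sections concentrated at the points of a net is Donaldson's.

The difficulty is to choose the coefficients of these sections. In \cite{Do96} and \cite{Mo}, the net is divided into classes which are treated in turn, with smaller and smaller perturbations. For this induction to close, a perturbation of size $\varepsilon$ has to gain a distance $\varepsilon|\log\varepsilon|^{-C}$ from the forbidden set. Even after Auroux's simplification \cite{Au02}, which \cite{Mo} uses, that estimate requires approximation by polynomials of controlled degree, a degree bound for a hypersurface containing the bad perturbations, and a bound for the volume of a tube in terms of this degree. The recent direct construction of transverse sections over curves by Hedenmalm and Xie \cite{HX} also rests on a polynomial tube estimate and an induction over classes.

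None of these steps appears here. We pick all the coefficients at once, independently and uniformly in a ball. Near a given point, the terms centered at rescaled distance at least $D$ contribute $O(e^{-D})$. A union bound shows that the sum of the other terms comes that close to the forbidden set with probability $O(e^{-2D})$. Each of these bad events is independent of all but polynomially many (in $D$) of the others. For a large fixed $D$, the local lemma of Erd\H{o}s and Lov\'asz \cite{EL} therefore excludes them all. We include its short proof. Our concentrated sections are the classical ones made from powers of linear forms, so we solve no $\overline\partial$-equation either.

Random sections have been applied to these curvature problems by Ancona and Gayet \cite{AG}. Under weaker conditions on the dimensions, they show that a Gaussian complete intersection is negatively curved on a fraction of its volume which tends to $1$ in expectation. As they point out, this does not recover Theorem \ref{main}. The local lemma has been used to obtain quantitative general position for Delaunay triangulations by Boissonnat, Dyer and Ghosh \cite{BDG}. We know of no earlier use of it in Donaldson's theory.

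\medskip

Section \ref{setup} states an avoidance theorem for sections, and Section \ref{curvature} deduces Theorem \ref{main} from it. The avoidance theorem is proved in Section \ref{construction}. Section \ref{general} is not needed for Theorem \ref{main}. It recovers Mohsen's general avoidance theorem for submanifolds, from which the other results of \cite{Mo} are derived.

\section{Asymptotic transversality}\label{setup}

The integer $k$ is always assumed to be large. The letter $C$ denotes positive constants which are independent of $k$ and of the points under consideration. We write $\B(r)$ for the open ball of radius $r$ about $0$ in $\C^n$.

\subsection{Rescaled charts and frames}

Fix $a\geq1$ such that $L^b$ is very ample for all $b\geq a$, and embed $X$ in $\C P^N$ by means of $L^a$. Give $L$ the metric whose $a$-th power is the standard metric of $\mathcal O(1)$. Let $\rho$ be the Fubini--Study distance on $\C P^N$, with diameter $\pi/2$, and set $\rho_k=\sqrt k\,\rho$.

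For each $p\in X$, choose unitary coordinates $Z_0,\dots,Z_N$ {\it adapted} to $p$. This means that $p=[1:0:\dots:0]$ and that $X$ is tangent at $p$ to $\{Z_{n+1}=\dots=Z_N=0\}$. As sections of $L^a$, the coordinates satisfy
\begin{equation}\label{linear}
|Z_0(x)|=\cos\rho(p,x),\qquad |Z_i(x)|\leq\sin\rho(p,x)\quad(i\geq1).
\end{equation}
The differential at $p$ of the map $w_p=(Z_1/Z_0,\dots,Z_n/Z_0)$ is an isometry $T_pX\to\C^n$. The pairs consisting of a point and of coordinates adapted to it form a compact set. By the inverse function theorem with parameters, $w_p$ therefore has a local inverse
$$\varphi_p:\B(r)\to X,\qquad\varphi_p(0)=p,$$
with $r$ independent of $p$, and these charts belong to a compact family for the smooth topology. Their images contain neighborhoods of $p$ in $X$ of a fixed $\rho$-radius. Taking $r$ small, we also have $\rho(p,\varphi_p(w))\leq2|w|$.

The {\it rescaled chart} at $p$ is $\psi_p(z)=\varphi_p(z/\sqrt k)$. Since $|w_p(x)|\leq\tan\rho(p,x)$, we have
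\begin{equation}\label{balls}
\begin{gathered}
\{x\in X:\rho_k(p,x)\leq\tfrac12\}\subset\psi_p(\B(1)),\\
\psi_p(\B(3))\subset\{x\in X:\rho_k(p,x)\leq6\}.
\end{gathered}
\end{equation}

Write $k=aq+b$ with $a\leq b<2a$. For each of these finitely many $b$, fix a basis of $H^0(X,L^b)$, and let $\tau_p$ be an element of this basis whose norm at $p$ is largest. The basis has no common zero, so $|\tau_p|\geq1/C$ on a neighborhood of $p$ of fixed radius. Also $|\tau_p|\leq C$ on $X$. Consider the section
$$\xi_p=Z_0^q\,\tau_p\in H^0(X,L^k).$$
On $\psi_p(\B(3))$, formulas \eqref{linear} and \eqref{balls} give $|Z_0|^q\geq(1-18/k)^k$. Hence
\begin{equation}\label{frame}
|\xi_p|\geq1/C\quad\text{on }\psi_p(\B(3)).
\end{equation}
A holomorphic section $s$ of $\C^m\otimes L^k$ is thus represented near $p$ by the holomorphic map
$$R_ps=(s/\xi_p)\circ\psi_p:\B(3)\to\C^m.$$

\subsection{Thin sets of jets}

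Fix integers $l,m\geq1$. Let $\Pol$ be the space of polynomial maps $\C^n\to\C^m$ of degree at most $l$, with a fixed Hermitian norm, and let $\delta=\dim_\C\Pol$. The jet $j_zf\in\Pol$ of a holomorphic map $f$ at $z$ is the Taylor polynomial of order $l$ at $0$ of $h\mapsto f(z+h)$.

\begin{defn}
A subset $A\subset\Pol$ is {\it thin} if, for each $M>0$, there is a constant $C$ such that, for all $\varepsilon>0$,
$$\vol\{H\in\Pol:\ \|H\|\leq M,\ \dist(H,A)<\varepsilon\}\leq C\varepsilon^{2n+2}.$$
\end{defn}

Finite unions of thin sets are thin. A set is thin if each of its bounded parts can be covered by $O(\varepsilon^{-2(\delta-n-1)})$ balls of radius $\varepsilon$ as $\varepsilon\to0$. Indeed, the concentric balls of radius $2\varepsilon$ cover the $\varepsilon$-neighborhood of that part.

\begin{lem}\label{thin}
Let $(E_t)_{t\in F}$ be a smooth family of complex linear subspaces of $\Pol$, parametrized by a compact complex manifold $F$. If their codimension is at least $\dim_\C F+n+1$, then their union is thin.
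\end{lem}

\begin{proof}
The set $\{(t,H):H\in E_t,\ \|H\|\leq M\}$ is a compact manifold with boundary, of real dimension at most $2(\delta-n-1)$. Its projection to $\Pol$ is smooth, hence Lipschitz. So the image can be covered by the required number of balls.
\end{proof}

\subsection{Avoidance theorem}

\begin{thm}\label{avoidance}
Let $A\subset\Pol$ be thin. There is a compact set $K\subset\Pol\setminus A$ such that, for all large $k$, one can find a holomorphic section $s_k$ of $\C^m\otimes L^k$ and a finite set $X_k\subset X$ with the following properties:
\begin{enumerate}
\item the sets $\psi_p(\B(1))$, for $p\in X_k$, cover $X$;
\item $j_z(R_ps_k)\in K$ for all $p\in X_k$ and $z\in\B(2)$.
\end{enumerate}
\end{thm}

The point is that $K$ does not depend on $k$. The proof is in Section \ref{construction}.

\section{Proof of Theorem \ref{main}}\label{curvature}

In this section $l=2$ and $m=n-d$. For $H\in\Pol$, the symbols $dH$ and $d^2H$ denote derivatives at the origin. We call $H$ a {\it regular equation} if $H(0)=0$ and $dH$ is surjective. Case (a) is case (d) with $d=1$, so we only consider (b)--(e).

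\subsection{The Gauss equation}\label{gauss}

Let $H$ be a regular equation and let $g$ be a Hermitian metric near $0\in\C^n$, with Christoffel symbols $\Gamma$ at $0$. The tangent space of $\{H=0\}$ at $0$ is $V=\ker dH$. Differentiating the equation twice shows that, for $u,v\in V$, the second fundamental form $\II(u,v)$ is the unique normal vector such that
\begin{equation}\label{second}
dH(\II(u,v))=-d^2H(u,v)+dH(\Gamma(u,v)).
\end{equation}
The Gauss equation expresses the curvature tensor of a submanifold as the ambient curvature tensor plus a quadratic expression in $\II$. So the curvature of a regular zero set at a point depends only on the $2$-jets of the equation and of the metric at that point, and it depends on them continuously.

If $g$ is constant and $(e_i)$ is a unitary basis of $V$, the Gauss equation gives (see \cite[Chapter IX, \S9]{KN} and \cite{GK}):
\begin{align*}
\Ric(u,u)&=-2\sum_i\|\II(u,e_i)\|^2,&\Scal&=-4\sum_{i,j}\|\II(e_i,e_j)\|^2,\\
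\HolSec(u)&=-2\|\II(u,u)\|^2,&\HolBisec(u,v)&=-2\|\II(u,v)\|^2.
\end{align*}
In this case $\Gamma=0$, so by \eqref{second} the vector $\II(u,v)$ vanishes exactly when $d^2H(u,v)$ does.

\subsection{The jets to avoid}

Let $A_0$ be the set of $H\in\Pol$ such that $H(0)=0$ and $dH$ is not surjective. The second condition says that $dH$ vanishes on some subspace of dimension $d+1$. These subspaces form a Grassmannian of dimension $(d+1)(m-1)$, and for each of them we have $m+(d+1)m$ independent linear conditions on $H$. The difference is $m+d+1=n+1$, so $A_0$ is thin by Lemma \ref{thin}.

Next, consider one row of the table below. Its {\it bad set} consists of those $H$ for which there exist a subspace $V\subset\C^n$ of dimension $d$, and lines in $V$ as listed, such that $H(0)=0$, $dH|_V=0$ and the condition of the row holds.
$$
\begin{array}{c|c|c|c|c|c}
\text{case}&\text{lines}&\text{condition}&\lambda&\nu&\nu m\geq\lambda+d+1\\ \hline
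\text{(b)}&\C u&d^2H(u,V)=0&d-1&d&m\geq2\\
\text{(c)}&\text{none}&d^2H(V,V)=0&0&d(d+1)/2&md\geq2\\
\text{(d)}&\C u&d^2H(u,u)=0&d-1&1&m\geq2d\\
\text{(e)}&\C u,\ \C v&d^2H(u,v)=0&2d-2&1&m\geq3d-1
\end{array}
$$
By Section \ref{gauss}, if a regular equation lies outside the bad set, then the corresponding curvature of its zero set is negative at $0$, for every constant metric.

The choices of $V$ and of the lines form a compact complex manifold of dimension $dm+\lambda$. Each choice imposes $m+dm+\nu m$ independent linear conditions on $H$. (In (e) this remains true when the two lines coincide.) By Lemma \ref{thin}, the bad set is thin if $m+\nu m-\lambda\geq n+1$, that is, if $\nu m\geq\lambda+d+1$. The last column spells out this inequality. Since $m=n-d$, it is in each case exactly the hypothesis of Theorem \ref{main}.

\subsection{Rescaling the metric}

Let $A$ be the union of $A_0$ and of the bad sets of those cases whose hypothesis holds. It is thin. Take $K$, $s_k$ and $X_k$ from Theorem \ref{avoidance}, and set $Y_k=\{s_k=0\}$. These choices do not involve $\mu$.

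Any point of $Y_k$ is of the form $\psi_p(z)$ with $p\in X_k$ and $z\in\B(1)$. The jet $j_z(R_ps_k)$ then lies in the compact set $K_0=\{H\in K:H(0)=0\}$. As $K$ misses $A_0$, the elements of $K_0$ are regular equations. Hence $s_k$ is transverse to $0$.

Now fix $\mu$ and a case whose hypothesis holds. For $H\in K_0$ and a $2$-jet $\gamma$ of Hermitian metric at $0$, let $\kappa(H,\gamma)$ be the maximum, over unit vectors, of the corresponding curvature of $\{H=0\}$ at $0$. This function is continuous by Section \ref{gauss}. The Hermitian forms $(\varphi_p^*\mu)(0)$ lie in a compact set $G$ of constant metrics, and $\kappa<0$ on $K_0\times G$. By compactness, there are $c>0$ and a neighborhood $G'$ of $G$ in the space of $2$-jets of metrics such that
$$\kappa\leq-c\quad\text{on }K_0\times G'.$$

The coefficients of $\psi_p^*(k\mu)$ at $z$ are those of $\varphi_p^*\mu$ at $z/\sqrt k$. So the $2$-jet of $\psi_p^*(k\mu)$ at any $z\in\B(1)$ is within $C/\sqrt k$ of $G$, and it lies in $G'$ for large $k$. The curvature of $Y_k$ for $k\mu$ is therefore at most $-c$ everywhere. For $\mu$ it is at most $-ck$. \qed

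\medskip

Remark. The argument is uniform when $\mu$ varies in a family which is compact for the $\mathcal C^2$ topology.

\section{Proof of Theorem \ref{avoidance}}\label{construction}

\subsection{Concentrated sections}

For $p\in X$ and $H\in\Pol$, set
$$\sigma_p(H)=H(\sqrt k\,w_p)\,\xi_p.$$
This is a combination, with coefficients in $\C^m$, of the sections
$$k^{|\alpha|/2}\,Z_1^{\alpha_1}\cdots Z_n^{\alpha_n}\,Z_0^{q-|\alpha|}\,\tau_p\qquad(|\alpha|\leq l),$$
so it is a global holomorphic section of $\C^m\otimes L^k$. By construction,
\begin{equation}\label{exact}
R_p\sigma_p(H)=H.
\end{equation}
We have $\cos\rho\leq e^{-\rho^2/2}$ on $[0,\pi/2]$, and $q-l\geq k/(2a)$ for large $k$. By \eqref{linear}, each of the above sections thus has norm at most $Ct^{|\alpha|}e^{-t^2/(4a)}$ at $x$, where $t=\rho_k(p,x)$. In particular,
\begin{equation}\label{decay}
|\sigma_p(H)(x)|\leq Ce^{-2\rho_k(p,x)}\qquad\text{if }\|H\|\leq1.
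\end{equation}

Let $X_k\subset X$ be a maximal set of points whose mutual $\rho_k$-distances are at least $\frac12$. Property 1 of Theorem \ref{avoidance} follows from maximality and \eqref{balls}. The open balls of $\rho_k$-radius $\frac14$ in $\C P^N$ centered at these points are disjoint. Comparing volumes in $\C P^N$, we get
\begin{equation}\label{count}
\#\{p'\in X_k:\rho_k(p,p')\leq t\}\leq C(1+t)^{2N}\qquad(p\in X_k,\ t\geq0).
\end{equation}

\begin{lem}\label{tail}
There is a constant $C_0$ with the following property. Let $p\in X_k$ and $D\geq0$, and let $S\subset X_k$ consist of points at $\rho_k$-distance at least $D$ from $p$. If $\|H_{p'}\|\leq1$ for all $p'\in S$, then the map $f=\sum_{p'\in S}R_p\sigma_{p'}(H_{p'})$ satisfies
$$\|j_zf\|\leq C_0e^{-D},\qquad\|j_zf-j_{z'}f\|\leq C_0|z-z'|$$
for all $z,z'\in\B(2)$.
\end{lem}

\begin{proof}
By \eqref{balls}, \eqref{frame} and \eqref{decay}, we have on $\B(3)$
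$$|f|\leq C\sum_{p'\in S}e^{-2\rho_k(p,p')}\leq Ce^{-D}\sum_{p'\in X_k}e^{-\rho_k(p,p')}.$$
The last sum is bounded, by \eqref{count}. Cauchy's inequalities then bound the derivatives of $f$ of order at most $l+1$ by $Ce^{-D}$ on $\B(2)$.
\end{proof}

\subsection{The local lemma}

The following statement is due to Erd\H{o}s and Lov\'asz \cite{EL}. We recall the standard proof.

\begin{lem}\label{LLL}
Let $(E_i)$ be finitely many events, each of probability at most $\theta$. Suppose that each $E_i$ is independent of the $\sigma$-algebra generated by all but at most $\Delta$ of the other events, where $\Delta\geq1$. If $4\theta\Delta\leq1$, then with positive probability no $E_i$ occurs.
\end{lem}

\begin{proof}
For a set $S$ of indices, let $G_S$ be the event that no $E_j$ with $j\in S$ occurs. We show by induction on $\#S$ that
$$\Prob(E_i\cap G_S)\leq2\theta\,\Prob(G_S)\qquad\text{for }i\notin S.$$
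Removing at most $\Delta$ indices from $S$, we obtain a set $S'$ such that $E_i$ is independent of $G_{S'}$. Then $\Prob(E_i\cap G_S)\leq\theta\,\Prob(G_{S'})$. If $S'=S$, we are done. Otherwise the induction hypothesis applies to $S'$, and
$$\Prob(G_S)\geq\Prob(G_{S'})-\sum_{j\in S\setminus S'}\Prob(E_j\cap G_{S'})\geq(1-2\theta\Delta)\,\Prob(G_{S'})\geq\tfrac12\Prob(G_{S'}).$$
This proves the claim. Since $2\theta\leq\frac12$, it follows that $\Prob(G_{S\cup\{i\}})\geq\frac12\Prob(G_S)$. So every $G_S$ has positive probability.
\end{proof}

\subsection{The random construction}

Choose the polynomials $H_p$, for $p\in X_k$, independently and uniformly in the unit ball of $\Pol$, and set
$$s_k=\sum_{p\in X_k}\sigma_p(H_p).$$
Let $D\geq1$ be a number to be fixed below, and put $\varepsilon=C_0e^{-D}$. The constants $C$ will not depend on $D$. For $p\in X_k$, consider the truncated sum
$$f_p=\sum_{p'\in X_k,\ \rho_k(p,p')<D}R_p\sigma_{p'}(H_{p'}).$$
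Let $E_p$ be the event that $\dist(j_zf_p,A)<2\varepsilon$ for some $z\in\B(2)$.

\medskip

Step 1. {\it The event $E_p$ has probability at most $Ce^{-2D}$.}

Fix $z\in\B(2)$ and condition on all the $H_{p'}$ with $p'\neq p$. By \eqref{exact}, the jet $j_zf_p$ is the sum of $j_zH_p$ and of a fixed polynomial. The linear map $H\mapsto j_zH=H(z+\cdot)$ is unipotent, so it preserves volume in $\Pol$. Hence $j_zf_p$ is uniformly distributed on a set which has the same volume as the unit ball. Moreover $\|j_zf_p\|\leq C_0$, by Lemma \ref{tail} with $D=0$. Since $A$ is thin,
\begin{equation}\label{point}
\Prob\big(\dist(j_zf_p,A)<3\varepsilon\big)\leq C\varepsilon^{2n+2}.
\end{equation}

Choose at most $Ce^{2nD}$ points in $\B(2)$ such that every point of $\B(2)$ is within $e^{-D}$ of one of them. By Lemma \ref{tail}, the map $z\mapsto j_zf_p$ is $C_0$-Lipschitz. So if $E_p$ occurs, the event in \eqref{point} occurs at one of the chosen points. Therefore
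$$\Prob(E_p)\leq Ce^{2nD}e^{-(2n+2)D}=Ce^{-2D}.$$

Step 2. {\it For a suitable $D$, all the events $E_p$ can be avoided.}

The event $E_p$ is determined by the $H_{p'}$ with $\rho_k(p,p')<D$. It is thus independent of the $\sigma$-algebra generated by the $E_{p''}$ with $\rho_k(p,p'')\geq2D$. By \eqref{count} and Step 1, we may take
$$\theta=Ce^{-2D},\qquad\Delta=C(1+2D)^{2N}$$
in Lemma \ref{LLL}. Fix $D$ so large that $4\theta\Delta\leq1$. This choice does not depend on $k$, and hence neither does $\varepsilon$. The lemma provides polynomials $(H_p)$ for which no $E_p$ occurs.

\medskip

Step 3. {\it The corresponding section has property 2.}

Let $p\in X_k$ and $z\in\B(2)$. Lemma \ref{tail} gives
$$\|j_z(R_ps_k)\|\leq C_0,\qquad\|j_z(R_ps_k)-j_zf_p\|\leq\varepsilon.$$
Since $\dist(j_zf_p,A)\geq2\varepsilon$, the jet $j_z(R_ps_k)$ lies in the compact set
$$K=\{H\in\Pol:\ \|H\|\leq C_0,\ \dist(H,A)\geq\varepsilon\}.$$
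This proves Theorem \ref{avoidance}, and with it Theorem \ref{main}. \qed

\section{The avoidance theorem for submanifolds}\label{general}

Mohsen also constructs complete intersections with Griffiths-positive exterior powers of the cotangent or normal bundle, and hyperbolic hypersurfaces with bounds on their Kobayashi metric. These applications use Donaldson's theory only through the avoidance theorem of \cite[Section 1.3]{Mo}. We restate that theorem and deduce it from Theorem \ref{avoidance}. Denote by $\Jet^l_{d,n}$ the algebraic manifold of $l$-jets of $d$-dimensional complex submanifolds of $\C^n$.

\begin{thm}[Mohsen]
Let $A\subset\Jet^l_{d,n}$ be a closed algebraic subset of codimension greater than $d$ which is invariant under the affine group. There are complete intersections $(Y_k)_{k\gg1}$ of dimension $d$, with equations of degree $k$, which have the following property. Let $\chi_k:\B(1)\to X$ be holomorphic charts, defined for infinitely many $k$, which converge on compact sets to a map $\chi$ with $d\chi(0)$ invertible. Then a subsequence of the submanifolds $\sqrt k\,\chi_k^{-1}(Y_k)$ converges smoothly on compact sets to a submanifold of $\C^n$ which has no $l$-jet in $A$.
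\end{thm}

\begin{proof}
We may assume $l\geq1$, since $A$ is empty if $l=0$. Set $m=n-d$. Sending a regular equation $H\in\Pol$ to the $l$-jet of its zero set at $0$ defines an algebraic submersion onto the space of jets based at $0$. Indeed, a regular equation of a graph $y=g(x)$ has the form $U(x,y)(y-g(x))$ with $U$ an invertible matrix, and varying $g$ gives a local section through it. Let $B\subset\Pol$ be the union of the preimage of $A$ and of the set of $H$ with $H(0)=0$ and $dH$ not surjective. Then $B$ is a closed algebraic set. As $A$ is invariant under translations, $B$ has codimension at least $m+d+1=n+1$.

We use two classical facts, due to Lelong (see \cite[\S\S14--15]{Ch}). An analytic subset of $\Pol$ of pure dimension $i$ has finite $2i$-dimensional volume in each bounded set. Its volume in a ball of radius $\varepsilon$ centered at one of its points is at least $\pi^i\varepsilon^{2i}/i!$. Consequently, a maximal $\varepsilon$-separated subset of a bounded part of it has $O(\varepsilon^{-2i})$ points. Applied to the components of $B$, this shows that $B$ is thin. Take $K$ and $s_k$ from Theorem \ref{avoidance} for $B$, and set $Y_k=\{s_k=0\}$. The section $s_k$ is transverse to $0$ because $K$ misses $B$.

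Let $M$ be the norm of $d\chi(0)$ for the Fubini--Study metric, and fix $z_0\in\C^n$. Choose $p_k\in X_k$ such that $\chi_k(z_0/\sqrt k)\in\psi_{p_k}(\B(1))$, and consider the changes of coordinates
$$u_k(z)=\psi_{p_k}^{-1}\big(\chi_k(z/\sqrt k)\big)=\sqrt k\,(w_{p_k}\circ\chi_k)(z/\sqrt k).$$
Pass to a subsequence along which the points $u_k(z_0)\in\B(1)$ and the coordinates adapted to $p_k$ converge. Then $du_k$ converges on compact sets to a constant invertible matrix of norm $M$. So $u_k$ converges to an affine automorphism $u$. By Montel's theorem, we may also assume that $R_{p_k}s_k$ converges on $\B(2)$ to a map $f$, whose jets lie in $K$.

The map $u$ sends the ball of radius $1/(2M)$ about $z_0$ into $\B(3/2)$. On this ball, $\sqrt k\,\chi_k^{-1}(Y_k)$ is the zero set of $(R_{p_k}s_k)\circ u_k$, which converges to $f\circ u$. Since $K$ misses $B$ and $A$ is affine invariant, $f\circ u$ is transverse to $0$ and its zero set has no $l$-jet in $A$. This gives the conclusion on the ball. Its radius does not depend on $z_0$, so a diagonal extraction over a countable cover of $\C^n$ finishes the proof.
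\end{proof}

\end{document}
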